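\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[left=25mm, top=35mm, bottom=35mm, right=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Corollary}[definition]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Groups with elementary abelian derived subgroup\\ are determined by their modular group algebras}
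\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $F$ be the field with $p$ elements and let $G$ be a finite $p$-group whose derived subgroup is elementary abelian. We prove that $FG$ determines $G$ up to isomorphism. There is no restriction on the prime, the nilpotency class or the number of generators. In particular, the modular isomorphism problem has a positive answer for all $2$-groups whose derived subgroup has exponent two, whereas it is known to fail for exponent four.
\end{abstract}

\section{Introduction}

Let $F$ be the field with $p$ elements and let $G$ be a finite $p$-group. Brenner and K\"ulshammer \cite{BK} showed that the position of the socle of $ZFG$ inside $FG$ detects a precise condition on the derived subgroup $G'$. The strongest question of this kind is the modular isomorphism problem, which appears in Brauer's survey \cite{BRA63} and asks whether $FG$ determines $G$. Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR22} answered it negatively for $p=2$, using groups in which $G'$ is cyclic of order four. Here we answer it positively whenever $G'$ is elementary abelian.

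This class of groups is the modular counterpart of the finite metabelian groups, which are determined by their integral group rings by a theorem of Whitcomb \cite{WHI68}. The modular version of his method is the \emph{small group algebra} $FG/\omega(FG')\omega(FG)$, in which $G$ embeds exactly when $G'$ is elementary abelian. For such groups, the problem was solved by Sandling \cite{SAN89} in nilpotency class two and by Bagi\'nski \cite{BAG99} if $G$ is (elementary abelian)-by-cyclic. In class three, it was solved if $G$ has two generators \cite{BAG99,MM} or if $C_G(G')$ is an abelian maximal subgroup \cite{MS}. For odd $p$, further cases are covered by the results of Hertweck \cite{HER07} and Tuzzolo \cite{TUZ} on groups with a short Jennings series; see also the survey \cite{MAR22}.

In general, however, the small group algebra does not determine $G$, even in class three (see \cite[Section 4]{BAG99} and \cite[Example 3.11]{MS}). It leaves too much freedom for the image of a second group basis in $F[G/G']$. Our first result shows that the full group algebra restricts this image severely. We write $V(FX)$ for the group of units of augmentation one in a group algebra $FX$.

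\begin{theoremintro}\label{theo:a}
Let $G$ be a finite $p$-group for which $G'$ is elementary abelian. Then $G$ has a normal subgroup $K \supseteq C_G(G')$ with the following properties:
\begin{enumerate}[(i)]
\item $[[G,K],K]=1$.
\item If $H \leq V(FG)$ is an $F$-basis of $FG$, then the image of $H$ in $F[G/G']$ lies in $(G/G') \cdot V(F[K/G'])$.
\end{enumerate}
For odd $p$, one can take $K = C_G(G')$.
\end{theoremintro}

The proof is modelled on an observation in \cite[Section 3.5]{BK}: if a conjugacy class does not centralize a normal $p$-subgroup $N$, then its class sum vanishes in $F[G/N]$. We establish a corresponding statement for derivations and $N=G'$. As in the classification in \cite{BK}, orbits of length two cause exceptions for $p=2$. They come from elements acting on $G'$ as transvections, and they do occur (see Example~\ref{ex:exceptional}). Controlling their commutators is the central step of this paper.

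Theorem~\ref{theo:a} supplies exactly the information which the small group algebra lacks, and leads to our main result:

\begin{theoremintro}\label{theo:b}
Let $p$ be any prime, let $F$ be the field with $p$ elements and let $G$ be a finite $p$-group for which $G'$ is elementary abelian. If $H$ is a group and $\varphi \colon FH \to FG$ is an isomorphism of algebras, then there is a group isomorphism $f \colon H \to G$ with
\[ f(h) \equiv \varphi(h) \pmod{J(FG)^2} \qquad \text{for all } h \in H. \]
\end{theoremintro}

For $p=2$, the hypothesis simply says that $G'$ has no element of order four. By \cite{GMR22}, the theorem fails for the smallest derived subgroup which violates it. We do not settle the problem for arbitrary groups of odd order, and the last step of our proof requires the prime field.

The paper is organized in the following way. After fixing notation in Section~\ref{sec:notation}, we study the derivations of a truncated Rees algebra of $FG$ and construct $K$ (see Section~\ref{sec:derivations}). In Section~\ref{sec:automorphisms}, we pass from derivations to automorphisms and prove Theorem~\ref{theo:a}. Theorem~\ref{theo:b} is deduced in Section~\ref{sec:small}.

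\section{Notation}\label{sec:notation}

Throughout, $F$ is the field with $p$ elements and $G$ is a finite $p$-group for which $E \coloneqq G'$ is elementary abelian. Commutators are $[g,h] = ghg^{-1}h^{-1}$, and tensor products without subscript are taken over $F$. For a finite $p$-group $X$, the augmentation ideal $\omega(FX)$ is the Jacobson radical $J(FX)$, and $x \mapsto x-1$ induces an isomorphism $X/\Phi(X) \cong \omega(FX)/\omega(FX)^2$. We set
\[ J \coloneqq \omega(FG), \qquad I \coloneqq \omega(FE), \qquad \fa \coloneqq I \cdot FG, \]
so that $\fa^i = I^i \cdot FG$. The ideal $\fa$ is generated by the elements $xy-yx$ with $x,y \in FG$ (see \cite[Section~3.1]{BK}). It therefore depends only on the algebra $FG$. We write $\bar{G} \coloneqq G/E$ and denote images in $FG/\fa = F\bar{G}$ by a bar.

\bigskip

Conjugation makes $E$ an $F\bar{G}$-module, and we write $E$ additively when we use this structure. For $g \in G$, let $N_g$ be the operator by which $g-1$ acts on a given $F\bar{G}$-module. It is nilpotent, and it is a module endomorphism because $\bar{G}$ is abelian. On $E$, it is given by $N_g e = [g,e]$. As $G$ is metabelian, the Jacobi identity
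\begin{equation}\label{eq:jacobi}
N_g[h,k] + N_h[k,g] + N_k[g,h] = 0
\end{equation}
holds in $E$ for all $g,h,k \in G$.

The \emph{rank} of $n \in G$ is $\dim N_nE$, and $n$ is a \emph{transvection} if its rank is one. In this case, we write
\begin{equation}\label{eq:transvection}
N_n e = b_n(e) z_n \qquad (e \in E)
\end{equation}
with a nontrivial element $z_n \in E$ and a nonzero linear form $b_n$ on $E$. The $p$-group $G$ acts trivially on the one-dimensional modules $N_nE$ and $E/\Ker(b_n)$. Hence $z_n \in Z(G)$, and $b_nN_g=0$ for all $g \in G$.

\bigskip

The cosets of $E$ define a $\bar{G}$-grading of $FG$. Let $U = \bigoplus_{\bar{g} \in \bar{G}} U_{\bar{g}}$ be any $\bar{G}$-graded space. A linear map $U \to U$ has \emph{degree} $n \in G$ if it maps $U_{\bar{g}}$ into $U_{\bar{n}\bar{g}}$ for all $g$; this depends only on $nE$. Every linear map $\sigma \colon U \to U$ is uniquely a sum of components $\sigma_{\bar{n}}$ of degree $n$. For a subgroup $X \supseteq E$, we say that $\sigma$ is \emph{supported on $X$} if $\sigma_{\bar{n}}=0$ for all $n \notin X$. Equivalently, $\sigma$ preserves the coarser grading of $U$ by $G/X$. Since $\bar{G}$ is abelian, the components of a derivation of a $\bar{G}$-graded algebra are derivations.

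\section{Derivations}\label{sec:derivations}

In this section, we determine the degrees in which a derivation can act nontrivially on $F\bar{G}$. We replace $FG$ by a truncation of its Rees algebra (see Section~\ref{sec:rees}), treat the elements of rank at least two (see Section~\ref{sec:rank}) and the transvections (see Section~\ref{sec:transvections}), and finally construct $K$ (see Section~\ref{sec:k}).

\subsection{The truncated Rees algebra}\label{sec:rees}

Consider the finite-dimensional algebra
\[ S \coloneqq \bigoplus_{i \geq 0} S_i, \qquad S_i \coloneqq \fa^i/\fa^{i+2}, \]
with the products $S_i \times S_j \to S_{i+j}$ induced from $FG$. It inherits the $\bar{G}$-grading of $FG$, and the word ``degree'' will always refer to this grading. The inclusions $\fa^{i+1} \subseteq \fa^i$ induce maps $\iota \colon S_{i+1} \to S_i$ with $\iota^2=0$. Their images form an ideal $\iota S$ of square zero, and
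\[ S/\iota S = \gr FG \coloneqq \bigoplus_{i \geq 0} \fa^i/\fa^{i+1}. \]
\emph{Derivations and automorphisms of $S$ are always required to preserve each $S_i$ and to commute with $\iota$.} Thus they act on $\gr FG$ and on $F\bar{G}$. Every derivation or automorphism of $FG$ preserves $\fa$ and induces one of $S$. An example is the inner derivation $\ad_n \colon x \mapsto nx-xn$.

A derivation of $S$ is called \emph{negligible} if its image lies in $\iota S$. The next lemma is the reason for working with $S$: the derivations which are invisible in $\gr FG$ can be turned into automorphisms.

\begin{lemma}\label{lemma:negligible}
Let $R$ be a commutative $F$-algebra, let $\delta_j$ be finitely many negligible derivations of $S$ and let $r_j \in R$. Then $\id - \sum_j \delta_j \otimes r_j$ is an automorphism of $S \otimes R$ which acts trivially on $F\bar{G} \otimes R$.
\end{lemma}

\begin{proof}
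Set $\delta \coloneqq \sum_j \delta_j \otimes r_j$. From $(\iota S)^2=0$, we get $\delta(x)\delta(y)=0$ for all $x,y$, so $\id-\delta$ is multiplicative. As $\delta$ commutes with $\iota$ and $\iota^2=0$, we have $\delta^2=0$. Hence $\id-\delta$ is invertible.
\end{proof}

For $e \in E$, let $x_e \in \fa/\fa^2$ be the class of $e-1$. The map $e \mapsto x_e$ is linear, and $\gr FG$ is generated by $\bar{G}$ and the elements $x_e$. If $e_1,\dots,e_r$ is a basis of $E$, then the elements
\begin{equation}\label{eq:basis}
x_{e_1}^{i_1} \cdots x_{e_r}^{i_r} \bar{g} \qquad (0 \leq i_1,\dots,i_r < p,\ \bar{g} \in \bar{G})
\end{equation}
form a basis of $\gr FG$. The $x_e$ commute with each other and satisfy
\begin{equation}\label{eq:relations}
x_e^p = 0, \qquad \bar{g}x_e = (x_e + x_{N_ge})\bar{g}.
\end{equation}
Let $\delta$ be a derivation of $S$ of degree $n$. Its action on $\gr FG$ is described by a homomorphism $\theta = \theta_\delta \colon G \to (F,+)$ and a linear map $D \colon E \to E$, namely
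\[ \delta(\bar{g}) = \theta(g)\bar{n}\bar{g}, \qquad \delta(x_e) = x_{De}\bar{n}. \]

\begin{lemma}\label{lemma:graded}
In this situation, the following hold:
\begin{enumerate}[(i)]
\item $De \in F \cdot N_ne$ for all $e \in E$ with $N_ne \neq 0$.
\item $DN_g - N_gD = \theta(g)N_n(1+N_g)$ for all $g \in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic $p$, we have the polynomial identity $\sum_{i=0}^{p-1}X^{p-1-i}Y^i = (Y-X)^{p-1}$. Applying $\delta$ to the first relation in \eqref{eq:relations} therefore gives
\[ 0 = \sum_{i=0}^{p-1} x_e^{p-1-i} x_{De}\bar{n}\, x_e^i = x_{De} \sum_{i=0}^{p-1} x_e^{p-1-i}(x_e+x_{N_ne})^i\, \bar{n} = x_{De}\,x_{N_ne}^{p-1}\,\bar{n}. \]
By \eqref{eq:basis}, $De$ and $N_ne$ are linearly dependent, which proves (i). Now set $e' \coloneqq (1+N_g)e$ and apply $\delta$ to $\bar{g}x_e = x_{e'}\bar{g}$. This yields
\[ \theta(g)(x_{e'}+x_{N_ne'})\bar{n}\bar{g} + x_{(1+N_g)De}\,\bar{n}\bar{g} = x_{De'}\,\bar{n}\bar{g} + \theta(g)x_{e'}\,\bar{n}\bar{g}, \]
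and (ii) follows.
\end{proof}

\subsection{Elements of rank at least two}\label{sec:rank}

\begin{Proposition}\label{prop:rank}
Let $\delta$ be a derivation of $S$ whose degree $n$ has rank at least two. Then $\theta_\delta=0$, and $\delta - \lambda \ad_n$ is negligible for some $\lambda \in F$.
\end{Proposition}

\begin{proof}
Let $e_0 \in \Ker(N_n)$. For each $e \in E \setminus \Ker(N_n)$, Lemma~\ref{lemma:graded}\,(i) gives $De_0 = D(e+e_0)-De \in F \cdot N_ne$. Since $\dim N_nE \geq 2$, this forces $De_0=0$. Hence $D = AN_n$ for a linear map $A \colon N_nE \to E$. By Lemma~\ref{lemma:graded}\,(i) again, every nonzero vector in $N_nE$ is an eigenvector of $A$. Therefore $D = \lambda N_n$ for some $\lambda \in F$. In particular, $D$ commutes with every $N_g$, and Lemma~\ref{lemma:graded}\,(ii) yields $\theta_\delta=0$. As $\ad_n(\bar{g})=0$ and $\ad_n(x_e) = x_{N_ne}\bar{n}$, the derivation $\delta-\lambda\ad_n$ vanishes on the generators of $\gr FG$.
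\end{proof}

\subsection{Transvections}\label{sec:transvections}

\begin{definition}
A transvection $n \in G$ is \emph{exceptional} if $S$ has a derivation $\delta$ of degree $n$ with $\theta_\delta \neq 0$.
\end{definition}

This property depends only on the coset $nE$. In order to exploit it, we attach to a transvection $n$ the space
\[ M_n \coloneqq FE \cdot n \,\big/\, \bigl((z_n-1)FE + I^2\bigr) \cdot n, \]
on which $G$ acts by conjugation. Since $[E,n] = \langle z_n \rangle$, the group $E$ acts trivially, so $M_n$ is an $F\bar{G}$-module. Let $\varepsilon \colon M_n \to F$ be induced by the augmentation. The map $e \mapsto (e-1)n$ induces an isomorphism of $F\bar{G}$-modules $E/\langle z_n \rangle \cong \Ker(\varepsilon)$, which we treat as an identification. We denote the class of $n$ in $M_n$ by $m_n$. From $gng^{-1}-n = ([g,n]-1)n$, we obtain
\begin{equation}\label{eq:affine}
M_n = Fm_n \oplus E/\langle z_n \rangle, \qquad N_g m_n = [g,n] + \langle z_n \rangle \quad (g \in G),
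\end{equation}
where the direct sum is one of vector spaces.

\begin{Proposition}\label{prop:lift}
Let $n$ be an exceptional transvection. Then $p=2$, and there is a homomorphism of $F\bar{G}$-modules $\lambda_n \colon E \to M_n$ which satisfies $\varepsilon\lambda_n = b_n$ and vanishes on $E \cap Z(G)$.
\end{Proposition}

\begin{proof}
Write $z \coloneqq z_n$, $b \coloneqq b_n$ and $E_0 \coloneqq \Ker(b) = C_E(n)$. Let $\delta$ be a derivation of degree $n$ with $\theta = \theta_\delta \neq 0$. Since $E \setminus E_0$ spans $E$, Lemma~\ref{lemma:graded}\,(i) shows that $De = \psi(e)z$ for a linear form $\psi$ on $E$. Lemma~\ref{lemma:graded}\,(ii) then becomes
\begin{equation}\label{eq:psi}
\psi N_g = \theta(g)\, b \qquad (g \in G).
\end{equation}
In the following, $e-1$ is regarded as an element of $S_1$ for $e \in E$, and group elements are regarded as elements of $S_0$. We set
\[ c(e) \coloneqq \delta(e-1)e^{-1} \in In/I^3n \subseteq S_1. \]
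Then $c(e) \equiv \psi(e)(z-1)n \pmod{\fa^2}$. We will repeatedly use that $E_0$ centralizes $FE \cdot n$.

\bigskip

Let $e \in E_0$, let $\gamma n$ with $\gamma \in I$ represent $c(e)$, and choose $e_1 \in E$ with $b(e_1)=1$. We apply $\delta$ to the equation $(e-1)(e_1-1) = (e_1-1)(e-1)$ in $S_2 = \fa^2/\fa^4$. The two terms involving $\delta(e_1-1)$ cancel, and we are left with
\[ 0 \equiv \gamma e(ne_1-e_1n) = (z-1)\gamma\, ee_1n \pmod{\fa^4}. \]
Thus $(z-1)\gamma \in I^4$. Extending $z$ to a basis of $E$, we may write $FE = F[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p)$ with $X_1=z-1$ and $I = (X_1,\dots,X_r)$. Comparing monomials gives
\begin{equation}\label{eq:divisible}
\gamma \in (z-1)^{p-1}FE + I^3.
\end{equation}
If $p$ is odd, this implies $\gamma \in I^2$, so $\psi$ vanishes on $E_0$. As $N_gE \subseteq E_0$ for all $g$, equation \eqref{eq:psi} then gives $\theta=0$, a contradiction. Hence $p=2$.

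\bigskip

Next we show that the restriction of $c$ to $E_0$ is a homomorphism of $G$-modules, where $G$ acts on $S_1$ by conjugation. Let $e,e' \in E_0$. We apply $\delta$ to $ee'-1 = (e-1)e' + (e'-1)$ and use $\delta(e') = \iota\delta(e'-1)$. This gives
\[ \delta(ee'-1) = \delta(e-1)e' + e\,\delta(e'-1), \]
and therefore $c(ee') = c(e)+c(e')$. Now let $g \in G$ and take $e' \coloneqq geg^{-1} \in E_0$. Since $\delta(g)g^{-1}$ is represented by an element of $FE \cdot n$, we have $\delta(g)(e-1) = (e'-1)\delta(g)$. Applying $\delta$ to $g(e-1) = (e'-1)g$ thus yields $g\,\delta(e-1) = \delta(e'-1)g$, that is, $c(e') = g\,c(e)g^{-1}$.

Multiplication by the central element $z-1$ induces a homomorphism of $G$-modules $M_n \to S_1$. It is injective, because $X_1, X_1X_2,\dots,X_1X_r$ are linearly independent modulo $I^3$. By \eqref{eq:divisible}, its image contains $c(E_0)$. Hence there is a homomorphism of $F\bar{G}$-modules $\mu \colon E_0 \to M_n$ with $c(e) = (z-1)\mu(e)$, and we have $\varepsilon\mu(e) = \psi(e)$ for $e \in E_0$. Choose $a \in G$ with $\theta(a)=1$ and set $\lambda_n \coloneqq \mu N_a$. This map vanishes on $E \cap Z(G)$, and \eqref{eq:psi} gives $\varepsilon\lambda_n = \psi N_a = b$.
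\end{proof}

The following example, which is not needed later, shows that exceptional transvections exist and can come from derivations of $FG$ itself.

\begin{Example}\label{ex:exceptional}
Let $p=2$ and $Q = C_2 \wr C_4 = \langle h_0,h_1,h_2,h_3 \rangle \rtimes \langle a \rangle$, where $ah_ia^{-1} = h_{i+1}$ with indices modulo $4$. Let $Q$ permute a basis $v_1,\dots,v_4$ of $F^4$ via
\[ h_0,h_2 \mapsto (1\,2), \qquad h_1,h_3 \mapsto (3\,4), \qquad a \mapsto (1\,3)(2\,4). \]
Set $W \coloneqq F^4/\langle v_1+v_2+v_3+v_4 \rangle$ and $G \coloneqq W \rtimes Q$. The group $Q'$ acts on $W$ through $\langle (1\,2)(3\,4) \rangle$ and centralizes $[W,Q]$. Hence $G' = [W,Q] \times Q'$ is elementary abelian, and the image $n \in W$ of $v_1$ is a transvection.

The centralizer $C \coloneqq C_G(n)$ consists of the elements $wh_0^{i_0}h_1^{i_1}h_2^{i_2}h_3^{i_3}a^{2j}$ with $w \in W$ and $i_0=i_2$, and the exponent $i_0$ defines a homomorphism $\beta \colon C \to F$. Let $T$ be a left transversal of $C$ in $G$. For $t \in T$ and $g \in G$, let $t_g \in T$ represent $g^{-1}tC$. Then the usual transfer formula
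\[ \delta(g) \coloneqq \sum_{t \in T} \beta(t^{-1}gt_g)\, tnt^{-1}g \]
defines a derivation of $FG$ of degree $n$. Summing over the two orbits of $\langle a \rangle$ on $G/C$, we find $\theta_\delta(a) = \beta(a^2) + \beta(h_0a^2h_0) = 1$. Thus $n$ is exceptional.
\end{Example}

\subsection{\texorpdfstring{The subgroup $K$}{The subgroup K}}\label{sec:k}

\begin{definition}\label{def:k}
Let $K$ be the subgroup of $G$ generated by $C_G(E)$ and the exceptional transvections. Let $L$ be the subgroup generated by $C_G(E)$ and all transvections.
\end{definition}

Both subgroups contain $E$ and are therefore normal. For odd $p$, Proposition~\ref{prop:lift} gives $K = C_G(E)$.

\begin{lemma}\label{lemma:support}
The group $L/K$ is elementary abelian. For every derivation of $S$, the induced derivation of $F\bar{G}$ is supported on $K$.
\end{lemma}

\begin{proof}
A transvection $n$ satisfies $N_n^2=0$ on $E$ and hence $n^p \in C_G(E)$. So the abelian group $L/K$ is generated by elements of order dividing $p$. An element outside $K$ either has rank at least two or is a transvection which is not exceptional. The second claim therefore follows from Proposition~\ref{prop:rank}.
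\end{proof}

\begin{Proposition}\label{prop:k}
We have $[[G,K],K]=1$ and $K' \subseteq Z(G)$.
\end{Proposition}

\begin{proof}
Let $X$ be the union of $C_G(E)$ and the set of exceptional transvections. As $X$ is a union of cosets of $E$, it is closed under conjugation. Hence $[G,K]$ is generated by the commutators $[g,n]$ with $g \in G$ and $n \in X$. For the first claim, it thus suffices to prove
\begin{equation}\label{eq:goal}
N_h[g,n] = N_n[g,h] = 0 \qquad (g \in G,\ h,n \in X).
\end{equation}
This is clear if $h$ and $n$ both centralize $E$. By symmetry, we may therefore assume that $n$ is exceptional. Let $\lambda_n$ be as in Proposition~\ref{prop:lift}.

Choose $e \in E$ with $b_n(e)=1$. Then $\lambda_n(e) = m_n + y$ for some $y \in E/\langle z_n \rangle$. Since $h$ has rank at most one, we have $N_hE \subseteq Z(G)$ and hence
\[ N_hm_n + N_hy = \lambda_n(N_he) = 0. \]
By \eqref{eq:affine}, this shows $[h,n] \in N_hE + \langle z_n \rangle \subseteq Z(G)$. The identity \eqref{eq:jacobi} now gives
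\begin{equation}\label{eq:symmetric}
N_h[g,n] = N_n[g,h].
\end{equation}
If $h \in C_G(E)$, the left-hand side vanishes and \eqref{eq:goal} follows.

\bigskip

It remains to treat the case that $h$ is exceptional as well, where we allow $h=n$. Consider the $F\bar{G}$-module $M \coloneqq M_n \oplus M_h$ and its submodule $M_0 \coloneqq E/\langle z_n \rangle \oplus E/\langle z_h \rangle$. Since $\lambda_n$ and $\lambda_h$ vanish on $z_n$ and $z_h$, there is a well-defined homomorphism
\[ \Lambda \colon M_0 \to M, \qquad (x,y) \mapsto (\lambda_n(y),\lambda_h(x)). \]
As $N_gM \subseteq M_0$, we may form the module endomorphism $T \coloneqq \Lambda N_g$ of $M$. It commutes with $N_g$ and vanishes on $\Ker(N_g)$. Consequently, $T$ maps $\Ker(N_g^{i+1})$ into $\Ker(N_g^i)$ for all $i \geq 0$, so $T$ is nilpotent.

From $b_nN_g = b_hN_g = 0$, we get $TM_0 \subseteq M_0$. By \eqref{eq:affine}, the matrix of $T$ on $M/M_0$ with respect to the basis given by $(m_n,0)$ and $(0,m_h)$ is
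\[ \begin{pmatrix} 0 & b_n([g,h]) \\ b_h([g,n]) & 0 \end{pmatrix}. \]
This matrix is nilpotent, so one of its off-diagonal entries is zero. By \eqref{eq:transvection}, one side of \eqref{eq:symmetric} vanishes, and hence both do. This proves \eqref{eq:goal} and the first claim. The second claim follows from the first by taking $h,k \in K$ in \eqref{eq:jacobi}.
\end{proof}

\section{Automorphisms and group bases}\label{sec:automorphisms}

We use the standard device of encoding a grading by an abelian group as an automorphism over the group algebra of that group. In our situation, this coefficient ring is local, and the automorphism is congruent to the identity. Lemma~\ref{lemma:support} does not immediately apply to such automorphisms: in characteristic $p$, an infinitesimal automorphism can act nontrivially on a quotient although its first-order term acts trivially there. We therefore argue in two steps, first for $L$ and then for $K$.

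Let $R$ be a finite-dimensional commutative local $F$-algebra with maximal ideal $\fm$ and $R/\fm = F$. All maps on $FG \otimes R$, $S \otimes R$ and $F\bar{G} \otimes R$ are understood to be $R$-linear, and the gradings come from the first tensor factor. Let $\tau$ be an automorphism of $FG \otimes R$ with $\tau \equiv \id \pmod{\fm}$. It preserves $\fa \otimes R$, which is the ideal generated by all additive commutators. Hence it induces an automorphism of $S \otimes R$ and an automorphism $\bar{\tau}$ of $F\bar{G} \otimes R$.

\begin{lemma}\label{lemma:l}
There is an automorphism $\sigma \equiv \id \pmod{\fm}$ of $S \otimes R$ which induces $\bar{\tau}$ and is supported on $L$.
\end{lemma}

\begin{proof}
Let $\sigma \equiv \id \pmod{\fm}$ be an automorphism of $S \otimes R$ inducing $\bar{\tau}$. Write $\sigma = \sigma' + \eta$, where $\sigma'$ is supported on $L$ and $\eta$ is the sum of the components of degree outside $L$. Suppose that $\eta \equiv 0 \pmod{\fm^i}$ for some $i \geq 1$. This holds for $i=1$. Since $\fm$ is nilpotent, it suffices to modify $\sigma$ so that it holds for $i+1$.

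Let $x,y \in S$ be homogeneous of degrees $\bar{g}$ and $\bar{h}$. Comparing the components of $\sigma(xy) = \sigma(x)\sigma(y)$ with degree outside $ghL$, we obtain
\[ \eta(xy) \equiv \eta(x)\sigma'(y) + \sigma'(x)\eta(y) \equiv \eta(x)y + x\eta(y) \pmod{\fm^{i+1}}. \]
Hence $\eta \equiv \sum_j \delta_j \otimes r_j \pmod{\fm^{i+1}}$ with $r_j \in \fm^i$ and derivations $\delta_j$ of $S$ of degrees $n_j \notin L$. Each $n_j$ has rank at least two. By Proposition~\ref{prop:rank}, we can write $\delta_j = \lambda_j\ad_{n_j} + \delta_j'$ with $\lambda_j \in F$ and $\delta_j'$ negligible.

Let $\rho_1$ be the conjugation by the unit $1 - \sum_j \lambda_jn_j \otimes r_j$ of $S_0 \otimes R$, and let $\rho_2 \coloneqq \id - \sum_j \delta_j' \otimes r_j$. Both are automorphisms of $S \otimes R$ acting trivially on the commutative algebra $F\bar{G} \otimes R$ (see Lemma~\ref{lemma:negligible}). Thus $\rho_1\rho_2\sigma$ induces $\bar{\tau}$, and we have $\rho_1\rho_2\sigma \equiv \sigma-\eta = \sigma' \pmod{\fm^{i+1}}$.
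\end{proof}

\begin{Proposition}\label{prop:rigid}
The automorphism $\bar{\tau}$ is supported on $K$.
\end{Proposition}

\begin{proof}
Let $\sigma$ be as in Lemma~\ref{lemma:l}. In particular, $\bar{\tau}$ is supported on $L$. Let $\chi \colon \bar{L} \to (F,+)$ be a homomorphism vanishing on $\bar{K}$. Using coset representatives, we extend it to a function $\chi \colon \bar{G} \to F$ with $\chi(\bar{g}\bar{l}) = \chi(\bar{g}) + \chi(\bar{l})$ for $g \in G$ and $l \in L$. Let $\Delta$ be the linear map on $S \otimes R$ which multiplies the component of degree $\bar{g}$ by $\chi(\bar{g})$. It preserves each $S_i \otimes R$ and commutes with $\iota$. For homogeneous $x,y$ of degrees $\bar{g},\bar{h}$, we have
\begin{equation}\label{eq:defect}
\Delta(xy) - \Delta(x)y - x\Delta(y) = \bigl(\chi(\bar{g}\bar{h}) - \chi(\bar{g}) - \chi(\bar{h})\bigr)xy.
\end{equation}
The scalar on the right depends only on $gL$ and $hL$. Hence \eqref{eq:defect} holds for all $x,y$ which are homogeneous for the grading by $G/L$. As $\sigma$ preserves this grading, $\sigma\Delta\sigma^{-1}$ satisfies the same identity. It follows that
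\[ \delta \coloneqq \sigma\Delta\sigma^{-1} - \Delta \]
is a derivation of $S \otimes R$, and clearly $\delta \equiv 0 \pmod{\fm}$. Expanding $\delta$ in a basis of $R$ and applying Lemma~\ref{lemma:support}, we see that the induced derivation $\bar{\delta}$ of $F\bar{G} \otimes R$ is supported on $K$.

On $F\bar{G} \otimes R$, we have $\bar{\tau}\Delta - \Delta\bar{\tau} = \bar{\delta}\bar{\tau}$. For $l \in L \setminus K$, the component of degree $l$ of this equation reads
\[ -\chi(\bar{l})\,\bar{\tau}_{\bar{l}} = \sum_{\bar{k} \in \bar{K}} \bar{\delta}_{\bar{k}}\,\bar{\tau}_{\bar{k}^{-1}\bar{l}}. \]
Suppose that all components of $\bar{\tau}$ of degree outside $K$ vanish modulo $\fm^i$. Then the right-hand side vanishes modulo $\fm^{i+1}$. Since $L/K$ is elementary abelian, we can choose $\chi$ with $\chi(\bar{l}) \neq 0$ for any given $l \in L \setminus K$. Hence all these components vanish modulo $\fm^{i+1}$. By induction, they are zero.
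\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:a}]
Let $K$ be as in Definition~\ref{def:k}. In view of Propositions~\ref{prop:lift} and~\ref{prop:k}, only (ii) remains to be shown. As $\fa$ depends only on the algebra $FG = FH$, we have $\fa = \omega(FH') \cdot FH$. Thus the image $\bar{H} \cong H/H'$ of $H$ is a basis of $F\bar{G}$. We take $R \coloneqq F\bar{H}$ and
\[ \tau \colon FG \otimes R \to FG \otimes R, \qquad h \otimes r \mapsto h \otimes \bar{h}r \quad (h \in H,\ r \in R). \]
This is an automorphism with $\tau \equiv \id \pmod{\fm}$. We have $\bar{\tau} = \sum_{u \in \bar{H}} \pi_u \otimes u$, where $\pi_u$ is the projection of $F\bar{G}$ onto $Fu$ with respect to the basis $\bar{H}$. By Proposition~\ref{prop:rigid}, every $\pi_u$ is supported on $K$. Its image $Fu$ is therefore a graded subspace for the grading by $G/K$. Hence $u \in \bar{g} \cdot F\bar{K}$ for some $g \in G$. Since $u$ has augmentation one, we obtain $u \in \bar{G} \cdot V(F\bar{K})$.
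\end{proof}

\section{The small group algebra}\label{sec:small}

In this section, we prove Theorem~\ref{theo:b} by computing in $B \coloneqq FG/\fa J$. The method is that of Sandling \cite{SAN89} and Salim and Sandling \cite{SS95}, applied to the subgroup $K$ instead of $G$.

Since $FG$ is a free left $FE$-module, we have $\fa \cong I \otimes_{FE} FG$ and thus $\fa/\fa J \cong I/I^2 \cong E$. The last isomorphism uses that $F$ is the prime field. Consequently, $G$ embeds in $B^\times$, and $E$ is the kernel of $B^\times \to (F\bar{G})^\times$. For $g \in G$ and $e \in E$, the following equations hold in $B$:
\begin{equation}\label{eq:small}
(e-1)(g-1) = 0, \qquad (g-1)(e-1) = [g,e]-1.
\end{equation}

\begin{lemma}\label{lemma:central}
Let $k_1,\dots,k_m \in K$. The product $(k_1-1)\cdots(k_m-1)$ is central in $B$ if $m \geq 2$, and it does not depend on the order of the factors if $m \geq 3$.
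\end{lemma}

\begin{proof}
As $\omega(FK)^2$ is spanned by the products with two factors, it suffices to prove the first claim for $m=2$. Let $g \in G$ and $e_i \coloneqq [g,k_i]$. By \eqref{eq:small}, we have $g(k_i-1)g^{-1} = (k_i-1) + (e_i-1)$ and
\[ g(k_1-1)(k_2-1)g^{-1} = (k_1-1)(k_2-1) + ([k_1,e_2]-1). \]
The last term vanishes by Proposition~\ref{prop:k}. Furthermore, we have
\[ (k_1-1)(k_2-1) - (k_2-1)(k_1-1) = [k_1,k_2]-1 \]
in $B$. Since $K' \subseteq E \cap Z(G)$, this element is annihilated by $J$ on both sides, which gives the second claim.
\end{proof}

\begin{Proposition}\label{prop:complement}
The preimage of $\bar{G} \cdot V(F\bar{K})$ in $B^\times$ is a direct product $G \times C$, where $C$ is a central subgroup contained in the image of $1+J^2$.
\end{Proposition}

\begin{proof}
Choose $k_1,\dots,k_d \in K$ with $\bar{K} = \langle \bar{k}_1 \rangle \times \dots \times \langle \bar{k}_d \rangle$, where $\bar{k}_i$ has order $q_i > 1$. Set $y_i \coloneqq k_i-1 \in B$. For $\alpha = (\alpha_1,\dots,\alpha_d)$ with $0 \leq \alpha_i < q_i$, we write $y^\alpha \coloneqq y_1^{\alpha_1} \cdots y_d^{\alpha_d}$ and $|\alpha| \coloneqq \sum_i \alpha_i$. Let $\mathcal{A}$ be the set of those $\alpha$ whose entries are not all divisible by $p$. For $\alpha \in \mathcal{A}$, set $u_\alpha \coloneqq 1+y^\alpha$, and let $s(\alpha) \geq 1$ be minimal such that $p^{s(\alpha)}\alpha_i \geq q_i$ for some $i$. Then $\bar{u}_\alpha$ has order $p^{s(\alpha)}$, and by \cite{SAN84},
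\begin{equation}\label{eq:units}
V(F\bar{K}) = \prod_{\alpha \in \mathcal{A}} \langle \bar{u}_\alpha \rangle
\end{equation}
is a direct product. Indeed, the monomials $\bar{y}^\beta$ with $\beta \neq 0$ form a basis of $\omega(F\bar{K})$ adapted to the powers of this ideal. So every element of $V(F\bar{K})$ is uniquely of the form $\prod_\beta (1+\bar{y}^\beta)^{c_\beta}$ with $0 \leq c_\beta < p$. The factors $1+\bar{y}^\beta$ are precisely the powers $\bar{u}_\alpha^{p^j}$ with $\alpha \in \mathcal{A}$ and $0 \leq j < s(\alpha)$.

The factors in \eqref{eq:units} with $|\alpha|=1$ generate $\bar{K}$. We define
\[ C \coloneqq \langle u_\alpha \colon \alpha \in \mathcal{A},\ |\alpha| \geq 2 \rangle, \]
which is central in $B^\times$ by Lemma~\ref{lemma:central}. Let $u_\alpha$ be one of these generators, set $s \coloneqq s(\alpha)$ and choose $i$ with $p^s\alpha_i \geq q_i$. Then $u_\alpha^{p^s}-1 = (y^\alpha)^{p^s}$ is a product of at least four of the elements $y_j$. By Lemma~\ref{lemma:central}, we may rearrange it as $y_i^{q_i}w$, where $w$ is a product of $p^s|\alpha|-q_i$ such factors. This number is positive. Otherwise, we would have $|\alpha| = \alpha_i$ and $p^s\alpha_i = q_i$, and $\alpha \in \mathcal{A}$ would force $|\alpha|=1$. Since $y_i^{q_i} = k_i^{q_i}-1$ with $k_i^{q_i} \in E$, equation \eqref{eq:small} yields $u_\alpha^{p^s}=1$.

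Hence the generators of the abelian group $C$ have the same orders as their images. By \eqref{eq:units}, $C$ maps isomorphically onto a complement of $\bar{K}$ in $V(F\bar{K})$. As $\bar{G} \cap V(F\bar{K}) = \bar{K}$, we get $G \cap C = 1$. Finally, $G \times C$ maps onto $\bar{G} \cdot V(F\bar{K})$ and contains the kernel $E$, so it is the full preimage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:b}]
Comparing dimensions gives $|H|=|G|$. The algebra $FG$ is local, so $\varphi$ respects the augmentations, and we may identify $H$ with the group basis $\varphi(H) \leq V(FG)$. By Theorem~\ref{theo:a} and Proposition~\ref{prop:complement}, the image of $H$ in $B^\times$ lies in $G \times C$. Projecting onto the first factor gives a group homomorphism $f \colon H \to G$. Since $\fa J \subseteq J^2$ and $C$ lies in the image of $1+J^2$, we have $f(h) \equiv h \pmod{J^2}$ for all $h \in H$.

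The elements $h-1$ span $J$, so the elements $f(h)-1$ span $J/J^2 \cong G/\Phi(G)$. Therefore $f(H)\Phi(G) = G$, and $f$ is surjective. As $|H|=|G|$, it is an isomorphism.
\end{proof}

We close with three consequences. Here $D_4(G)$ denotes the fourth modular dimension subgroup. For odd $p$, statement (ii) is due to Hertweck \cite{HER07}.

\begin{Corollary}
Let $P$ be a finite $p$-group.
\begin{enumerate}[(i)]
\item If $p=2$ and $FP \cong FH$ for a group $H \not\cong P$, then both $P'$ and $H'$ contain elements of order four.
\item If $D_4(P)=1$, then $FP$ determines $P$.
\item If $P'$ is elementary abelian, then every automorphism of $FP$ is the product of an automorphism of $P$ and an automorphism acting trivially on $J(FP)/J(FP)^2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Groups of exponent two are elementary abelian, and $\Phi(P') = P''(P')^p$ is contained in $D_4(P)$. Hence (i) and (ii) follow from Theorem~\ref{theo:b}. For (iii), apply the theorem with $G=H=P$.
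\end{proof}

\end{document}
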